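# Permanental Ideals, One Multidegree at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Laubenbacher–Swanson primary decomposition of the ideal of $(2\times2)$-subpermanents of a generic matrix. Modulo this ideal, a monomial is determined up to sign by its degrees in the rows and columns. The decomposition therefore has to be tested only on monomials, and no Gröbner basis or induction on the size of the matrix is needed.

## I. INTRODUCTION.

The permanent, which goes back to Binet and Cauchy, is the unsigned counterpart of the determinant. For a $(2\times 2)$-matrix it is

$$\operatorname{perm}\begin{pmatrix}a&b\\c&d\end{pmatrix}=ad+bc.$$

The change of sign has a large effect on ideals. The $(2\times2)$-minors of a generic matrix generate a prime ideal, whereas the $(2\times2)$-subpermanents usually generate an ideal with many components, one of them embedded. These components were found by R. Laubenbacher and I. Swanson [LS], who credit M. Niermann [N] with an independent computation of the radical in characteristic $0$. Later authors treated Hankel matrices [GGS], symmetric matrices [C], hypermatrices [PS], and the minimal primes for $(3\times3)$-subpermanents [K]. For the full decomposition in the generic case we know of no proof besides the original one, on which recent work such as [CJ] still relies.

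Fix a field $F$ of characteristic other than $2$ and integers $m,n\ge2$. Let $M=(x_{ij})$ be an $(m\times n)$-matrix of indeterminates, let $R=F[x_{ij}]$, and write $P_2(M)$ for the ideal of $(2\times2)$-subpermanents of $M$.

In this paper we reprove the decomposition [LS, Theorem 5.7]. For $m,n\ge3$ it has one prime component for each row, each column and each $(2\times2)$-submatrix of $M$. It has one further component, obtained by adding the squares of the variables to $P_2(M)$. We also recover the radical and the case of two rows or two columns.

The proof in [LS] finds the minimal primes by induction on $m+n$, identifies their primary components, and intersects them with the help of a lemma of Niermann. It then handles the embedded component through Gröbner bases of $P_2(M)$ and its radical, which come from a case analysis of $S$-polynomials. We replace these steps by one observation: in the grading by rows and columns, every graded piece of $R/P_2(M)$ has dimension at most one. A graded ideal containing $P_2(M)$ is thus determined by the monomials in it, and generators of intersections never have to be computed. No result of [LS] is assumed.

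The ingredients have precedents. Lemma 2.1 is a signed form of the usual proof that the $(2\times2)$-minors define the Segre embedding. Algebras with one-dimensional graded pieces are familiar from the theory of $\mathcal A$-graded ideals [S, Chapter 10], [A]. Exchanges of indices and the resulting signs are used by Porcino and Swanson [PS], and related parity arguments appear in [KSW]. Gradings by rows or columns are applied to permanents in [K], [ELSW] and [Z]. Finally, our Lemma 2.2 combines Lemmas 2.1 and 2.2 of [LS], and the cubic relation in its proof is theirs. Our contribution is to show that these elementary facts already give the whole decomposition.

## II. MONOMIALS MODULO $P_2(M)$.

This section reduces questions about ideals to questions about monomials, and then shows that most monomials lie in $P_2(M)$. All congruences are modulo $P_2(M)$.

The *multidegree* of a monomial $x_{i_1j_1}\cdots x_{i_dj_d}$ records how often each row occurs among $i_1,\dots,i_d$ and how often each column occurs among $j_1,\dots,j_d$. This grades $R$ by $\mathbb N^m\times\mathbb N^n$. We call an ideal *multigraded* if it is homogeneous for this grading. The ideal $P_2(M)$ and all monomial ideals are multigraded, and so are sums and intersections of multigraded ideals.

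**Lemma 2.1.** *Monomials of the same multidegree are congruent up to sign. Consequently, a multigraded ideal $J\supseteq P_2(M)$ is spanned over $F$ by $P_2(M)$ and the monomials in $J$.*

*Proof.* Two monomials of the same multidegree can be written with the same sequence of row indices. Their sequences of column indices then differ by a permutation, hence by a succession of transpositions. A transposition replaces a factor $x_{ip}x_{kq}$ by $x_{iq}x_{kp}$. These two products are equal if $i=k$ or $p=q$, and otherwise their sum is a subpermanent. This gives the first statement.

A homogeneous $f\in J$ is therefore congruent to $\alpha u$ for some $\alpha\in F$ and some monomial $u$. Either $\alpha=0$ and $f\in P_2(M)$, or else $u\in J$. ∎

By a *block* we mean one of the following sets of entries of $M$:

1. a row, provided $n\ge3$;
2. a column, provided $m\ge3$;
3. a $(2\times2)$-submatrix.

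The provisos ensure that no block contains another. A row or column of length two is still contained in a block, of type (3).

A monomial is *supported on* a block if all of its variables belong to that block. A monomial of degree $d$ is a *transversal* if it involves $d$ distinct rows and $d$ distinct columns.

**Lemma 2.2.** *A monomial that is neither supported on a block nor a transversal lies in $P_2(M)$.*

*Proof.* Let $u$ be such a monomial, of degree $d$, involving $r$ rows and $c$ columns. By symmetry assume that $r\le c$. Then

- $r\ge2$, since otherwise $u$ is supported on a row;
- $c\ge3$, since otherwise $r=c=2$ and $u$ is supported on a $(2\times2)$-submatrix;
- $r<d$, since otherwise $r=c=d$ and $u$ is a transversal.

So the row indices of $u$ include $i,i,k$ with $i\ne k$, and its column indices include three distinct indices $p,q,s$. Pairing the remaining row indices with the remaining column indices in any way, we obtain a multiple of $v=x_{ip}x_{iq}x_{ks}$ with the same multidegree as $u$. By Lemma 2.1 it is enough to show that $v\in P_2(M)$. Three exchanges lead from $v$ back to itself:

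$$x_{ip}x_{iq}x_{ks}\;\equiv\;-x_{ip}x_{kq}x_{is}\;\equiv\;x_{kp}x_{iq}x_{is}\;\equiv\;-x_{ip}x_{iq}x_{ks}.$$

Thus $2v\equiv0$, and $2$ is invertible in $F$. ∎

*Remark.* This is our only use of the hypothesis on the characteristic. For the determinantal ideal the exchanges carry no sign, and the same three steps give only $v\equiv v$.

## III. MINIMAL PRIMES.

We attach a prime ideal to each block $B$, namely

$$P_B=P_2(M)+\langle x_{ij}\mid x_{ij}\notin B\rangle .$$

Setting the entries outside $B$ equal to zero kills every subpermanent, except that of $B$ itself when $B$ has type (3). So $P_B$ is generated by the entries outside $B$, together with the permanent of $B$ in type (3). These are the three types of ideals listed in [LS, Theorem 4.1].

**Lemma 3.1.** *Each $P_B$ is a multigraded prime ideal, and a monomial lies outside $P_B$ if and only if it is supported on $B$. There are no inclusions among the $P_B$.*

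*Proof.* The ideal $P_B$ is multigraded by its definition. The ring $R/P_B$ is either the polynomial ring in the entries of $B$, or has the form $F[a,b,c,d]/\langle ad+bc\rangle$. The polynomial $ad+bc$ is irreducible, being linear in $a$ with coprime coefficients $d$ and $bc$. In both cases $R/P_B$ is a domain in which exactly the variables of $B$ are nonzero. This proves the first sentence. For blocks $B\ne B'$, an entry of $B$ outside $B'$ lies in $P_{B'}$ but not in $P_B$. ∎

**Theorem 3.2.** *Let $T$ be the ideal generated by the transversals of degree $3$, so that $T=0$ if $m=2$ or $n=2$. Then*

$$\operatorname{rad}(P_2(M))=\bigcap_B P_B=P_2(M)+T,$$

*and the $P_B$ are exactly the minimal primes over $P_2(M)$.*

*Proof.* The square of a transversal of degree $3$ lies in $P_2(M)$ by Lemma 2.2. Hence

$$P_2(M)+T\subseteq\operatorname{rad}(P_2(M))\subseteq\bigcap_BP_B .$$

A monomial in $\bigcap_BP_B$ is supported on no block, and in particular has degree at least $3$. By Lemma 2.2 it lies in $P_2(M)$ or is a transversal, and in the second case it lies in $T$. By Lemma 2.1 both inclusions are equalities. The last assertion follows because the $P_B$ are incomparable. ∎

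## IV. PRIMARY DECOMPOSITION.

It remains to supply the embedded component. Following [LS], set

$$Q=P_2(M)+\langle x_{ij}^2\mid 1\le i\le m,\ 1\le j\le n\rangle .$$

This ideal is multigraded. Its radical is the maximal ideal $\mathfrak m$ generated by all the variables, so it is $\mathfrak m$-primary. The one further fact we need about $Q$ comes from the signs in the determinant.

**Lemma 4.1.** *No transversal lies in $Q$.*

*Proof.* Permutations of the rows and of the columns preserve $Q$, so it suffices to treat $u=x_{11}\cdots x_{dd}$. Define an $F$-linear map $\lambda\colon R\to F$ by

$$\lambda(x_{1\sigma(1)}\cdots x_{d\sigma(d)})=\operatorname{sgn}(\sigma)\qquad(\sigma\in S_d),$$

and by $\lambda=0$ on all other monomials. As a vector space, $Q$ is spanned by the elements

$$wx_{ij}^2\qquad\text{and}\qquad wx_{ip}x_{kq}+wx_{iq}x_{kp}\quad(i\ne k,\ p\ne q),$$

with $w$ a monomial. The map $\lambda$ kills those of the first kind, as they are not squarefree. In an element of the second kind, if one term corresponds to a permutation $\sigma$, then the other corresponds to $\sigma\circ(i\;k)$, and the two signs cancel. Otherwise both terms map to $0$. Thus $\lambda(Q)=0$, while $\lambda(u)=1$. ∎

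**Theorem 4.2** (Laubenbacher–Swanson). *For all $m,n\ge2$,*

$$P_2(M)=Q\cap\bigcap_BP_B .$$

*If $m,n\ge3$, this is an irredundant primary decomposition. If $m=2$ or $n=2$, it becomes one when $Q$ is omitted.*

*Proof.* The right-hand side is a multigraded ideal containing $P_2(M)$. A monomial in it is not supported on a block, by Lemma 3.1, and is not a transversal, by Lemma 4.1. So it lies in $P_2(M)$ by Lemma 2.2, and Lemma 2.1 gives the equality.

The ideals in the intersection are primary, and their radicals $\mathfrak m$ and $P_B$ are distinct. No $P_B$ can be omitted: the square of the product of the entries of $B$ lies in $Q$ and in every other $P_{B'}$, but not in $P_B$. If $m,n\ge3$, then $Q$ cannot be omitted either, since $x_{11}x_{22}x_{33}$ lies in every $P_B$ but not in $Q$. If $m=2$ or $n=2$, then $P_2(M)=\bigcap_BP_B$ by Theorem 3.2. ∎

The uniqueness theorems for primary decomposition now give the following.

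**Corollary 4.3.** *The primary component of $P_2(M)$ at each minimal prime $P_B$ is $P_B$ itself. If $m,n\ge3$, then $\mathfrak m$ is the unique embedded prime. Otherwise $P_2(M)$ is radical.*

## REFERENCES.

[A] K. Altmann, *The chain property for the associated primes of $\mathcal A$-graded ideals*, arXiv:math/0004142.

[C] T. Chau, *Permanental ideals of symmetric matrices*, arXiv:2505.03367.

[CJ] T. Chau and A. V. Jayanthan, *The v-numbers of permanental ideals*, arXiv:2605.11621.

[ELSW] K. Efremenko, J. M. Landsberg, H. Schenck and J. Weyman, *On minimal free resolutions of sub-permanents and other ideals arising in complexity theory*, arXiv:1504.05171.

[GGS] E. Grieco, A. Guerrieri and I. Swanson, *Permanental ideals of Hankel matrices*, arXiv:math/0512359.

[K] G. Kirkup, *Minimal primes over permanental ideals*, arXiv:math/0510025.

[KSW] T. Kahle, C. Sarmiento and T. Windisch, *Parity binomial edge ideals*, arXiv:1503.00584.

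[LS] R. C. Laubenbacher and I. Swanson, *Permanental ideals*, J. Symbolic Comput. **30** (2000), 195–205; arXiv:math/9812112.

[N] M. Niermann, Ph.D. thesis, as cited in [LS].

[PS] J. Porcino and I. Swanson, *$2\times2$ permanental ideals of hypermatrices*, arXiv:1110.2716.

[S] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, Amer. Math. Soc., 1996.

[Z] J. Zoromski, *Equivariant syzygies of the ideal of $2\times2$ permanents of a $2\times n$ matrix*, arXiv:2502.05358.
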